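# Many neighborly spheres, with and without central symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge2$ we construct $2^{\Omega(n^k)}$ pairwise non-isomorphic centrally symmetric $(2k-1)$-spheres with $2n$ vertices that are cs-$k$-neighborly. This solves a problem of Novik and Zheng in its strong form. The previous bounds were $\Omega(2^n)$ for $k=2$ and two spheres for $k\ge3$. The same construction gives $2^{\Omega(n^k)}$ $k$-neighborly $(2k-1)$-spheres with $n$ vertices, which improves the best known bound without symmetry. Both exponents are optimal up to a factor $O(\log n)$.

## 1. Introduction

All balls and spheres in this paper are combinatorial (PL) simplicial balls and spheres. In asymptotic statements the dimension is fixed.

A complex is *$k$-neighborly* if every set of at most $k$ vertices is a face. A complex on $V_n=\{\pm1,\dots,\pm n\}$ is *centrally symmetric* (*cs*) if it is invariant under $i\mapsto -i$ and no face contains a pair $\{i,-i\}$. It is *cs-$k$-neighborly* if every set of at most $k$ vertices containing no such pair is a face.

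### Previous results

Jockusch [Jo] (for $d=3$) and Novik and Zheng [NZ1] (for all $d$) constructed cs $d$-spheres on $V_n$ that are cs-$\lceil d/2\rceil$-neighborly. In [NZ2], Novik and Zheng proved that for large $n$ there are, up to isomorphism, at least

- two cs-$k$-neighborly cs $(2k-1)$-spheres on $V_n$, for $k\ge3$;
- $\Omega(2^n)$ cs-$2$-neighborly cs $3$-spheres on $V_n$;
- $\Omega(2^n)$ cs-$(k-1)$-neighborly cs $(2k-1)$-spheres on $V_n$, for $k\ge 3$.

They asked for $\Omega(2^n)$ cs-$k$-neighborly cs $(2k-1)$-spheres when $k\geq 3$ and, "more optimistically", for $2^{\Omega(n^k)}$ of them for all $k\ge2$ [NZ2, Problem 9.2]. I know of no later improvement of these bounds.

To my knowledge, the optimistic bound was not known even without symmetry. The best lower bounds on the number of $k$-neighborly $(2k-1)$-spheres with $n$ vertices were $2^{\Omega(n\log n)}$ for $k=2$ (Shemer [Sh], Padrol [Pa]) and $2^{\Omega(n^{k-1})}$ for $k\ge3$ (Novik and Zheng [NZ3]).

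For arbitrary $d$-spheres with $n$ vertices, the best lower bound is $2^{\Omega(n^{\lceil d/2\rceil})}$. It is due to Kalai [Ka] for even $d$ and to Nevo, Santos and Wilson [NSW] for odd $d$.

### New results

**Theorem 1.** *Let $k\ge2$, and suppose $r=\lfloor n/(2k+4)\rfloor\ge3$. There are at least $2^{\binom{r+k-2}{k}}$ distinct cs $(2k-1)$-spheres on $V_n$ that are cs-$k$-neighborly.*

*Consequently, for every $d\ge3$, the number $t_d(n)$ of isomorphism types of cs-$\lceil d/2\rceil$-neighborly cs $d$-spheres with $2n$ vertices satisfies*
$$2^{\Omega(n^{\lceil d/2\rceil})}\le t_d(n)\le 2^{O(n^{\lceil d/2\rceil}\log n)}.$$

The lower bound is the new part. The upper bound is a standard consequence of the Upper Bound Theorem.

**Theorem 2.** *Let $k\ge2$, and suppose $r=\lfloor N/(k+2)\rfloor\ge3$. There are at least $2^{\binom{r+k-2}{k}}$ distinct $k$-neighborly $(2k-1)$-spheres on $N$ labeled vertices. Hence there are $2^{\Omega(N^k)}$ isomorphism types of such spheres.*

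Theorem 1 follows from a version of Theorem 2 with prescribed boundary. For a path $P$, let $D_k(P)$ be the $(2k-1)$-ball whose facets are the unions of $k$ pairwise disjoint edges of $P$.

**Theorem 3.** *Let $k,N,r$ be as in Theorem 2, and let $P$ be a path with $N$ vertices. There are at least $2^{\binom{r+k-2}{k}}$ distinct $k$-neighborly $(2k-1)$-balls with vertex set $V(P)$ and boundary $\partial D_k(P)$.*

Thus neighborly and cs-neighborly spheres reach the same order of exponent as the best known constructions of arbitrary spheres. There are only $2^{O(N\log N)}$ simplicial $4$-polytopes with $N$ vertices [GP], so Theorem 2 also shows that almost all $2$-neighborly $3$-spheres are non-polytopal.

We do not close the logarithmic gap. A lower bound $2^{\omega(n^{\lceil d/2\rceil})}$ would imply that the number of $d$-spheres is not exponentially bounded in the number of facets. Whether such an exponential bound holds is a long-standing open problem; see [DP] for its status when $d=3$.

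### Method and credit

The boundary of the cyclic $2k$-polytope contains the boundary $\Sigma$ of the cyclic $(2k-2)$-polytope. It also contains many $(2k-2)$-balls with boundary $\Sigma$, which we call *pages*. Suitable pairs of pages bound $(2k-1)$-balls, which we call *layers* (Section 3).

We replace linearly many layers by cones over their boundaries. We then restore neighborliness by modifications that affect only facets containing new vertices (Section 4). The layers can be chosen in $2^{\Omega(N^k)}$ ways (Section 5). Finally, we insert the resulting balls symmetrically into a cs sphere (Section 6).

Several ingredients come from earlier work.

- Replacing a ball by a cone is the idea behind Shemer's sewing [Sh].
- Order ideals of facets of cyclic polytopes were used by Kalai [Ka].
- Our layers are a cyclic version of the relative squeezed balls of [NZ3] (see also [Gr]). In [NZ3] a single such ball is replaced by a cone.
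- The description of pages by separated tuples and flips is close to the description of triangulations of cyclic polytopes in [OT, Wi].
- The cs sphere used in Section 6, and the idea of modifying it inside two antipodal squeezed balls, are from [NZ2].

Sections 2–5 use only standard PL topology and Gale's evenness condition.

## 2. Preliminaries

A complex is regarded as its set of faces, and $\setminus$ always denotes set difference. We write $\langle F\rangle$ for the simplex on a set $F$, and $*$ for the join. The star of a face is $\operatorname{st}(F,K)=\langle F\rangle*\operatorname{lk}(F,K)$.

For a ball $B$, let $B^\circ=B\setminus\partial B$ be its set of interior faces. All faces of a sphere count as interior, and $\{\emptyset\}$ is the $(-1)$-sphere.

### 2.1. Replacing balls

We use the following standard facts [Hu, RS].

**(PL1)** The join of a ball with a ball or a sphere is a ball. Its interior faces are the unions of an interior face of each factor.

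**(PL2)** The link of an interior face of a ball or sphere is a sphere. The link of a boundary face $F$ of a ball $B$ is a ball with boundary $\operatorname{lk}(F,\partial B)$.

**(PL3)** Let $B,B'$ be $d$-balls. If $B\cap B'=\partial B=\partial B'$, then $B\cup B'$ is a $d$-sphere. If $B\cap B'$ is a $(d-1)$-ball contained in both boundaries, then $B\cup B'$ is a $d$-ball. Its boundary is generated by the facets of $\partial B$ and $\partial B'$ that are not in $B\cap B'$.

**(PL4)** (Newman's theorem.) If $B$ is a $d$-ball in a $d$-sphere $K$, then $K\setminus B^\circ$ is a $d$-ball with boundary $\partial B$. Its facets are the facets of $K$ not in $B$.

**(PL5)** Let $F$ be an interior face of a ball $B$ with $\operatorname{lk}(F,B)=\partial\langle G\rangle$ and $G\notin B$. The bistellar flip replacing $\langle F\rangle*\partial\langle G\rangle$ by $\partial\langle F\rangle*\langle G\rangle$ gives a ball with the same boundary.

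Let $B$ be a $d$-ball in a $d$-sphere $K$, and let $B'$ be a $d$-ball with
$$\partial B'=\partial B,\qquad (B')^\circ\cap K\subseteq B^\circ. \tag{1}$$
By (PL3) and (PL4), $(K\setminus B^\circ)\cup B'$ is a $d$-sphere. We say it is obtained by *replacing* $B$ by $B'$.

If $B'=x*\partial B$ for a new vertex $x$, we say that we *cone off* $B$ with $x$. For example, if $H$ is a $(d-1)$-ball, then coning off $x*H$ with $x'$ replaces it by
$$(x'*H)\cup(\langle x,x'\rangle*\partial H). \tag{2}$$

Call a $(2k-1)$-ball *thin* if all its interior faces have at least $k+1$ vertices. (The usual term is $(k-1)$-stacked.) Replacing a thin ball removes no face with at most $k$ vertices.

### 2.2. Cyclic spheres

For a path or cycle $\mathcal G$, let $D_j(\mathcal G)$ be the complex of all vertex sets that can be covered by at most $j$ edges of $\mathcal G$. In particular $D_0(\mathcal G)=\{\emptyset\}$. We write $D_j[s,t]$ when $\mathcal G$ is the path $s,s+1,\dots,t$.

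If $P$ is an induced subpath of $\mathcal G$ with at least two vertices, then the faces of $D_j(\mathcal G)$ contained in $V(P)$ are exactly the faces of $D_j(P)$. Indeed, a covering edge with only one end in $P$ can be traded for an edge of $P$. We use this without further comment.

**Lemma 2.1.** *Let $\mathcal G$ be a path with at least $2j$ vertices or a cycle with at least $2j+1$ vertices. The facets of $D_j(\mathcal G)$ are the unions of $j$ pairwise disjoint edges. Each facet determines this matching uniquely.*

*Proof.* For the path $1,\dots,q$, use induction on $q$. The cases $j=0$ and $q=2j$ are trivial. Otherwise let $\tau\in D_j[1,q]$. If $1\notin\tau$, then $\tau\in D_j[2,q]$. If $1\in\tau$, then $\tau\setminus\{1,2\}\in D_{j-1}[3,q]$. In either case, induction gives $j$ disjoint edges covering $\tau$.

For a cycle, delete a vertex missed by the covering edges and apply the path case. Uniqueness holds because a facet induces a disjoint union of paths, which has at most one perfect matching. ∎

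Let $j\ge1$ and let $C$ be a cycle with at least $2j+1$ vertices. By Gale's evenness condition [Ga], $D_j(C)$ is the boundary complex of a cyclic $2j$-polytope. It is a $j$-neighborly $(2j-1)$-sphere.

For a vertex $v$, (PL4) shows that $D_j(C-v)$ is a $(2j-1)$-ball with boundary $\operatorname{lk}(v,D_j(C))$. This link contains every set of at most $j-1$ vertices of $C-v$. Hence:

**(C1)** If $P$ is a path with at least $2j$ vertices, then $D_j(P)$ is a $(2j-1)$-ball whose interior faces have at least $j$ vertices.

**(C2)** The cone $v*D_j(C-v)$ is a $2j$-ball with boundary $D_j(C)$.

For an edge $f$ of $C$, let $C-f$ be the path obtained by deleting both ends of $f$. Let $C_f$ be the path obtained by deleting only the edge. Put
$$U_j(C,f)=\langle f\rangle*D_{j-1}(C-f).$$
Its facets are those facets of $D_j(C)$ whose matching uses $f$. From (C1), (PL1) and (PL4) we get:

**(C3)** $U_j(C,f)$ is a $(2j-1)$-ball. It contains every set of at most $j-1$ vertices of $C$, and its interior faces have at least $j+1$ vertices. Moreover,
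$$D_j(C)\setminus U_j(C,f)^\circ=D_j(C_f),\qquad \partial U_j(C,f)=\partial D_j(C_f).$$

## 3. Pages and layers

Fix $k\ge2$ and $p\ge2k+2$. Let $C$ be the cycle $1,2,\dots,p$, and identify its vertex set $A$ with $\mathbb Z/p$. Put
$$S=D_k(C),\qquad \Sigma=D_{k-1}(C).$$
These are spheres of dimensions $2k-1$ and $2k-3$. Every face in $S\setminus\Sigma$ has at least $k$ vertices.

For orientation, when $k=2$ the sphere $\Sigma$ is the cycle $C$. The pages defined below are then triangulated $p$-gons, and the layers are stacked $3$-balls.

### 3.1. Lifting faces

Order $\mathbb Z^k$ coordinatewise, let $\mathbf 1=(1,\dots,1)$, and define
$$\theta(c_1,\dots,c_k)=(c_2,\dots,c_k,c_1+p),\qquad 
\mathcal P=\{c\in\mathbb Z^k:\ \theta c\ge c+2\cdot\mathbf 1\}.$$
The maps $\theta$ and $c\mapsto c+\mathbf 1$ are commuting automorphisms of the poset $\mathcal P$. For $c\in\mathcal P$ put
$$F(c)=\{c_1,\dots,c_k\}\bmod p,\qquad G(c)=F(c+\mathbf 1),\qquad \sigma(c)=F(c)\sqcup G(c).$$
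The map $F$ identifies the $\theta$-orbits in $\mathcal P$ with the independent $k$-sets of $C$. By Lemma 2.1, $\sigma$ identifies them with the facets of $S$.

A *lift* of a face $\tau\in S\setminus\Sigma$ is a pair $(a,b)\in\mathcal P^2$ such that
$$G(a)\subseteq\tau\subseteq\sigma(a),\qquad F(b)\subseteq\tau\subseteq\sigma(b),\qquad a\le b\le a+\mathbf 1.$$

**Lemma 3.1.**

1. *Every $\tau\in S\setminus\Sigma$ has a lift $(a,b)$, and its lifts are exactly the pairs $(\theta^ta,\theta^tb)$ with $t\in\mathbb Z$.*
2. *We have $a=b$ if and only if $|\tau|=2k$. If $|\tau|=k$, then $b=a+\mathbf 1$.*
3. *Let $c\in\mathcal P$. The faces having a lift with second entry $c$ are the sets $\tau$ with $F(c)\subseteq\tau\subseteq\sigma(c)$. The faces having a lift with first entry $c$ are the sets $\tau$ with $G(c)\subseteq\tau\subseteq\sigma(c)$.*

*Proof.* Split $\tau$ into *runs*, that is, maximal sets of cyclically consecutive vertices. Let their lengths be $\ell_1,\ell_2,\dots$. An edge of $C$ meets at most one run. So the least number of edges covering $\tau$ is $\sum_i\lceil\ell_i/2\rceil$. Since $\tau\in S\setminus\Sigma$, this sum equals $k$.

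Let $F_\tau$ consist of the first, third, fifth, … elements of each run. Let $G_\tau$ consist of the last, third last, fifth last, … elements of each run. Both are independent $k$-sets.

Suppose $F(b)\subseteq\tau\subseteq\sigma(b)$. Then a vertex $v\in\tau$ belongs to $F(b)$ exactly when $v-1$ does not. This forces $F(b)=F_\tau$. Conversely, $F(b)=F_\tau$ implies both inclusions. Symmetrically, $G(a)\subseteq\tau\subseteq\sigma(a)$ holds if and only if $G(a)=G_\tau$. So the possible $a$ form one $\theta$-orbit, and so do the possible $b$.

Given $b$ with $F(b)=F_\tau$, put
$$a_j=\begin{cases}b_j&\text{if $b_j \bmod p$ lies in a run of even length},\\ b_j-1&\text{if it lies in a run of odd length}.\end{cases} \tag{3}$$
Then $a_1<\dots<a_k<a_1+p$, and the residues of the numbers $a_j+1$ form the independent set $G_\tau$. Thus $a\in\mathcal P$, and $(a,b)$ is a lift. Since $\theta c\ge c+2\cdot\mathbf 1$ on $\mathcal P$, no other element of the orbit of $a$ lies between $b-\mathbf 1$ and $b$. This proves part 1.

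Part 2 follows from (3). Indeed, $|\tau|=2k$ exactly when all runs have even length, and $|\tau|=k$ exactly when all runs have length one.

For part 3, a set containing $F(c)$ or $G(c)$ contains $k$ independent vertices, so it is not in $\Sigma$. Now apply the description of the lifts above. ∎

### 3.2. Pages

An *ideal* is a nonempty proper down-closed subset $I$ of $\mathcal P$. Put $I^+=I+\mathbf 1$. This is an ideal containing $I$.

We have $c\le c'$ whenever $c_1+p\le c_1'$. So an ideal contains every $c$ with $c_1$ sufficiently small, and no $c$ with $c_1$ sufficiently large. Only finitely many elements of $\mathcal P$ have a given first coordinate. Hence any two ideals differ in finitely many elements.

If $I\subseteq I'$, we can therefore pass from $I$ to $I'$ through ideals by adding one element at a time. Any two ideals are connected by such steps through their intersection.

We will use the following uniqueness property:
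$$\text{each }\tau\in S\setminus\Sigma\text{ has at most one lift }(a,b)\text{ with }a\in I^+\text{ and }b\notin I. \tag{4}$$
To see this, name two distinct lifts $(a,b)$ and $(a',b')$ so that $a'\ge a+2\cdot\mathbf 1\ge b+\mathbf 1$. Then $a'\in I^+$ implies $b\in I$.

Say that $I$ *cuts* a lift $(a,b)$ if $a\in I$ and $b\notin I$. By (4), an ideal cuts at most one lift of each face. The *page* of $I$ is
$$H(I)=\Sigma\cup\{\tau\in S\setminus\Sigma:\ I\text{ cuts a lift of }\tau\}.$$

**Lemma 3.2.**

1. *For $v\in\mathbb Z$, the page of the ideal $\{c:c_1<v\}$ is $v*D_{k-1}(C-v)$, where the vertex $v$ is read modulo $p$.*
2. *Every page is a $(2k-2)$-ball with boundary $\Sigma$.*
3. *If $I$ and $I'=I\sqcup\{c\}$ are ideals, then $H(I')$ is obtained from $H(I)$ by the bistellar flip replacing $\langle F(c)\rangle*\partial\langle G(c)\rangle$ by $\partial\langle F(c)\rangle*\langle G(c)\rangle$. In particular, the two pages differ only in subsets of $\sigma(c)$.*

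*Proof.* In part 1, both sides contain $\Sigma$ and lie in $S$. So let $\tau\in S\setminus\Sigma$. The ideal cuts a lift of $\tau$ exactly when some lift has $a_1=v-1$ and $b_1=v$. By (3), this means that $v$ occupies an odd position in a run of odd length. That is precisely the condition for the deletion of $v$ to lower $\sum_i\lceil\ell_i/2\rceil$. It is therefore equivalent to $\tau\setminus\{v\}\in D_{k-1}(C-v)$. This proves part 1.

Now let $I'=I\sqcup\{c\}$, and write $F=F(c)$ and $G=G(c)$. Every element strictly below $c$ is in $I$, and no element strictly above $c$ is in $I'$. So the lifts cut by $I$ but not by $I'$ are the lifts $(a,c)$ with $a\ne c$. The lifts cut by $I'$ but not by $I$ are the lifts $(c,b)$ with $b\ne c$. By Lemma 3.1, the corresponding faces form the two disjoint families
$$\mathcal F_-=\{\tau:F\subseteq\tau\subsetneq F\cup G\},\qquad 
\mathcal F_+=\{\tau:G\subseteq\tau\subsetneq F\cup G\}.$$
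An ideal cuts at most one lift of each face. It follows that
$$H(I)\setminus H(I')=\mathcal F_-,\qquad H(I')\setminus H(I)=\mathcal F_+ .$$

Suppose that $H(I)$ is a $(2k-2)$-ball with boundary $\Sigma$. Then $F$ is an interior face. Its link is a $(k-2)$-sphere containing the $(k-2)$-sphere $\partial\langle G\rangle$, so it equals $\partial\langle G\rangle$. Also $G\notin H(I)$. Hence $H(I')$ is obtained by the stated flip, and by (PL5) it is a ball with boundary $\Sigma$.

The same argument, with $F$ and $G$ exchanged, passes from $I'$ to $I$. By part 1 and (C2), at least one page is a $(2k-2)$-ball with boundary $\Sigma$. All ideals are connected by single steps, so parts 2 and 3 follow. ∎

### 3.3. Layers

The *layer* $L(I)$ of an ideal $I$ is the subcomplex of $S$ generated by the facets $\sigma(c)$ with $c\in I^+\setminus I$.

**Lemma 3.3.** *We have $H(I)\cap H(I^+)=\Sigma$. The layer $L(I)$ is a thin $(2k-1)$-ball with boundary $H(I)\cup H(I^+)$.*

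*Proof.* A lift cut by $I$ or by $I^+$ satisfies the conditions in (4). No lift is cut by both, because $a\in I$ and $b\le a+\mathbf 1$ imply $b\in I^+$. The first assertion now follows from (4).

List $I^+\setminus I$ as $c^1,\dots,c^q$ so that each $I^{(t)}=I\cup\{c^1,\dots,c^t\}$ is an ideal. Put
$$K_t=H(I)\cup\langle\sigma(c^1)\rangle\cup\dots\cup\langle\sigma(c^t)\rangle.$$
We claim that
$$K_t=\Sigma\cup\{\tau:\ \tau\text{ has a lift }(a,b)\text{ with }a\in I^{(t)},\ b\notin I\}, \tag{5}$$
and that, for $t\ge1$,
$$K_{t-1}\cap\langle\sigma(c^t)\rangle=\langle F(c^t)\rangle*\partial\langle G(c^t)\rangle. \tag{6}$$

For $t=0$, (5) is the definition of $H(I)$. Assume (5) for $t-1$. Then $K_{t-1}\supseteq H(I^{(t-1)})$. By Lemma 3.2(3), this page contains every subset of $\sigma(c^t)$ that does not contain $G(c^t)$.

The remaining subsets of $\sigma(c^t)$ are exactly the faces with a lift $(c^t,b)$. Such a lift has $c^t\in I^+$ and $b\notin I$. Since $c^t\notin I^{(t-1)}$, property (4) shows that these faces are not in $K_{t-1}$. This proves (5) and (6) for $t$.

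Let $y$ be a new vertex and put $M_t=(y*H(I))\cup K_t$. The complex $M_0$ is a ball with boundary $(y*\Sigma)\cup H(I)$. By (6), (PL3) and Lemma 3.2(3), induction shows that $M_t$ is a $(2k-1)$-ball with boundary $(y*\Sigma)\cup H(I^{(t)})$.

Since $H(I)\cap H(I^+)=\Sigma$, the balls $M_q$ and $y*H(I^+)$ meet exactly in their common boundary. So their union is a sphere. In this sphere the link of $y$ is $H(I)\cup H(I^+)$, and the facets not containing $y$ are $\sigma(c^1),\dots,\sigma(c^q)$. Applying (PL4) to the star of $y$ shows that $L(I)$ is a ball with the stated boundary.

Finally, let $\tau$ be an interior face of $L(I)$. Then $\tau\in K_q\setminus\Sigma$. So $|\tau|\ge k$, and by (5) $\tau$ has a lift with $a\in I^+$ and $b\notin I$. Neither $I$ nor $I^+$ cuts this lift, so $a\notin I$ and $b\in I^+$. Therefore $b\ne a+\mathbf 1$. Lemma 3.1(2) gives $|\tau|\ge k+1$. ∎

## 4. Restoring neighborliness

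Keep the notation of Section 3, and let $e$ be the edge $\{p,1\}$ of $C$. Let $m\ge2$ and $r=m+1$, and let $X=\{x_1,\dots,x_r\}$ be a set of new vertices. Let $\Pi$ be the path with edges $f_i=\{x_i,x_{i+1}\}$, $1\le i\le m$, regarded as a $1$-ball.

Let $\widehat C$ be the cycle $1,\dots,p,x_1,\dots,x_r$, and put
$$T=D_k(\widehat C),\qquad Z=U_{k-1}(C,e)\subseteq\Sigma,\qquad R=\Pi*Z.$$
By (C3) and (PL1), $R$ is a thin $(2k-1)$-ball.

Call a subset of $A\cup X$ *wide* if it contains two vertices $x_i,x_j$ with $|i-j|\ge2$. Thus $\tau$ is not wide exactly when $\tau\cap X\in\Pi$. The next lemma lets us insert all wide sets of size at most $k$ in a single replacement.

**Lemma 4.1.** *There is a $(2k-1)$-ball $W$ with $\partial W=\partial R$ whose interior faces are exactly the wide faces of $T$.*

*Proof.* Let $Q$ be the complex of faces of $T$ that are not wide. Put
$$H'=p*D_{k-1}[1,p-1],\qquad H''=1*D_{k-1}[2,p].$$
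We claim that
$$Q=D_k[1,p]\ \cup\ (x_1*H')\ \cup\ (\Pi*D_{k-1}[1,p])\ \cup\ (x_r*H''). \tag{7}$$
The right side is clearly contained in $Q$. Conversely, take $\tau\in Q$ and cover it by at most $k$ edges of $\widehat C$.

- If $\tau\cap X=\emptyset$, then $\tau\in D_k[1,p]$.
- If some covering edge lies inside $X$, then $\tau\cap A\in D_{k-1}[1,p]$. So $\tau\in\Pi*D_{k-1}[1,p]$.
- Otherwise $\emptyset\ne\tau\cap X\subseteq\{x_1,x_r\}$. As $r\ge3$ and $\tau$ is not wide, $\tau\cap X$ is a single vertex. If it is $x_1$, the cover uses $\{p,x_1\}$, and $\tau\in x_1*H'$. If it is $x_r$, then likewise $\tau\in x_r*H''$.

This proves (7).

For the ideal $I=\{c:c_1<0\}$ we have $L(I)=U_k(C,e)$. By Lemma 3.2(1), $H(I)=H'$ and $H(I^+)=H''$. Cone off $L(I)$ in $S$ with $x_1$. Then, for $i=1,\dots,m$ in turn, cone off $x_i*H''$ with $x_{i+1}$. By (C3), Lemma 3.3 and (2), the resulting sphere is
$$T'=D_k[1,p]\ \cup\ (x_1*H')\ \cup\ (\Pi*\Sigma)\ \cup\ (x_r*H'').$$

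The facets of $\Sigma$ are partitioned into those of $Z$ and those of $D_{k-1}[1,p]$. So (7) and (PL4) give $Q=T'\setminus R^\circ$. In particular, $Q$ is a $(2k-1)$-ball with boundary $\partial R$.

Now apply (PL4) to $Q\subseteq T$. The ball $W=T\setminus Q^\circ$ has boundary $\partial R$, and $W^\circ=T\setminus Q$. ∎

Call a sequence of ideals $I_1,\dots,I_m$ *admissible* if it satisfies the following two conditions.

**(A1)** No two of the layers $L(I_1),\dots,L(I_m)$ share a facet.

**(A2)** For $1\le i<m$, we have $\operatorname{st}(e,H(I_i^+))=\operatorname{st}(e,H(I_{i+1}))$.

**Proposition 4.2.** *For every admissible sequence there is a $k$-neighborly $(2k-1)$-sphere $\Gamma$ on $A\cup X$ with the following properties.*

1. *The facets of $\Gamma$ contained in $A$ are exactly the facets of $S$ that lie in none of the layers $L(I_i)$.*
2. *$\Gamma$ contains $U_k(\widehat C,f_m)$.*

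*Proof.* Write $H_i^-=H(I_i)$ and $H_i^+=H(I_i^+)$. Starting from $S$, we perform a sequence of replacements. Every ball that we remove will be thin.

**Step 1: cone off the layers.** For $i=1,\dots,m$, cone off $L(I_i)$ with $x_i$. By (A1), each layer is still present when its turn comes. The layers are thin by Lemma 3.3. The resulting sphere contains $x_i*H_i^-$ and $x_i*H_i^+$ for all $i\le m$. It has no edge inside $X$.

**Step 2: create the edges $f_1,\dots,f_{m-1}$.** For $i<m$, let $E_i$ be the common star in (A2). Since $e\in\Sigma=\partial H_i^+$, facts (PL1) and (PL2) show that $E_i$ is a $(2k-2)$-ball. Its interior faces are the faces of $H_i^+\setminus\Sigma$ that contain $e$. In particular,
$$Z\subseteq\operatorname{st}(e,\Sigma)\subseteq\partial E_i. \tag{8}$$

A subset of $A$ that contains $e$ and has at most $k$ vertices can be covered by $k-1$ edges of $C$, so it lies in $\Sigma$. Hence interior faces of $E_i$ have at least $k+1$ vertices. It follows that
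$$O_i=\partial\langle f_i\rangle*E_i\ \subseteq\ (x_i*H_i^+)\cup(x_{i+1}*H_{i+1}^-)$$
is a thin $(2k-1)$-ball. Also put $O_m=x_m*H_m^+$. This ball is thin because interior faces of a page have at least $k$ vertices.

By Lemma 3.3, the pages $H_i^-$ and $H_i^+$ have no common facet. So no two of the balls $O_1,\dots,O_m$ share a facet, and replacing one leaves the others in place.

For $i=1,\dots,m-1$, replace $O_i$ by $\langle f_i\rangle*\partial E_i$. Both balls have boundary $\partial\langle f_i\rangle*\partial E_i$. Every interior face of the new ball contains $f_i$, which is not yet an edge. Thus (1) holds.

**Step 3: create the edge $f_m$.** Cone off $O_m$ with $x_{m+1}$. By (2), the resulting sphere contains $\langle f_m\rangle*\Sigma$. Together with (8), this shows that it contains $\langle f_i\rangle*Z$ for every $i\le m$. So it contains $R$. It has no wide face.

**Step 4: insert the wide faces.** Replace the thin ball $R$ by the ball $W$ of Lemma 4.1. All interior faces of $W$ are wide, so (1) holds. Call the resulting sphere $\Gamma$.

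**Neighborliness.** Only thin balls were removed. So a face with at most $k$ vertices that is present at any stage belongs to $\Gamma$. Let $\tau\subseteq A\cup X$ with $|\tau|\le k$.

- If $\tau\cap X=\emptyset$, then $\tau\in S$.
- If $\tau\cap X=\{x_i\}$, then $\tau\in x_i*\Sigma$, which is present after Step 1 or Step 3.
- If $\tau\cap X=f_i$, then $|\tau\cap A|\le k-2$. By (C3), $\tau\in\langle f_i\rangle*Z$, which is present after Step 3.
- Otherwise $\tau$ is wide. Since $T$ is $k$-neighborly, $\tau\in W$.

So $\Gamma$ is $k$-neighborly.

**Properties 1 and 2.** Every facet added in Steps 1–4 meets $X$, and so does every facet removed in Steps 2–4. This proves property 1.

For property 2, let $\tau$ be a facet of $U_k(\widehat C,f_m)$. If $\tau$ is wide, then $\tau\in W\subseteq\Gamma$. Otherwise $\tau\cap X=f_m$, and $\tau$ is a facet of $\langle f_m\rangle*D_{k-1}[1,p]$. Then $\tau$ is present after Step 3. It is not a facet of $R$, so it survives Step 4. ∎

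## 5. Proofs of Theorems 2 and 3

Let $r=\lfloor N/(k+2)\rfloor\ge3$. Put $m=r-1$ and $p=N-r$, so that $p\ge(k+1)r$ and $|A\cup X|=N$.

Let $z=(r,2r,\dots,kr)$, and define
$$h(c)=m+\sum_{j=1}^k(c_j-z_j),\qquad 
\mathcal Y=\{c\in\mathbb Z^k:\ c\le z,\ h(c)\ge1\}.$$
The vectors $z-c$ with $c\in\mathcal Y$ are the nonnegative integer vectors of sum at most $m-1$. Hence
$$|\mathcal Y|=\binom{m-1+k}{k}=\binom{r+k-2}{k}.$$
Each $c\in\mathcal Y$ satisfies
$$1\le h(c)\le m,\qquad (j-1)r+2\le c_j\le jr\quad(1\le j\le k). \tag{9}$$
In particular, $\mathcal Y\subseteq\mathcal P$.

We have $h(c+\mathbf 1)=h(c)+k$ and $h(\theta c)=h(c)+p$. So $\sigma$ is injective on the strip
$$\mathcal P_0=\{c\in\mathcal P:\ 0<h(c)<p\}.$$

Let $Y$ be an arbitrary subset of $\mathcal Y$. For $1\le i\le m$, put
$$J_i=\{c\in\mathcal P:h(c)\le0\}\ \cup\ \{c\in\mathcal Y:h(c)<i\}\ \cup\ \{c\in Y:h(c)=i\},$$
$$I_i=J_i+i\mathbf 1.$$

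Each $J_i$ is an ideal. Indeed, let $c\in J_i$ and let $c'\in\mathcal P$ be strictly below $c$. Then $h(c')<h(c)\le i$. Either $h(c')\le0$, or both $c$ and $c'$ belong to $\mathcal Y$. In both cases $c'\in J_i$.

Since $J_1\subseteq\dots\subseteq J_m$, we obtain a chain of ideals
$$I_1\subseteq I_1^+\subseteq I_2\subseteq I_2^+\subseteq\dots\subseteq I_m\subseteq I_m^+. \tag{10}$$

**Lemma 5.1.** *The sequence $I_1,\dots,I_m$ is admissible. For $c\in\mathcal Y$, the facet $\sigma(c+h(c)\mathbf 1)$ lies in none of its layers if and only if $c\in Y$.*

*Proof.* The ideal $I_1$ contains every $c\in\mathcal P$ with $h(c)\le k$. On $I_m^+$ we have $h\le m+kr<p$. By (10), the sets $I_i^+\setminus I_i$ are therefore pairwise disjoint subsets of $\mathcal P_0$. This proves (A1).

For $i<m$ we have
$$I_{i+1}\setminus I_i^+=(J_{i+1}\setminus J_i)+(i+1)\mathbf 1\ \subseteq\ \mathcal Y+(i+1)\mathbf 1.$$
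By (9), every vector $c$ in this set has all its coordinates between $2$ and $kr+m\le p-1$. So $\sigma(c)$ does not contain the vertex $1$. By Lemma 3.2(3), the pages $H(I_i^+)$ and $H(I_{i+1})$ have the same faces containing $e=\{p,1\}$. This proves (A2).

Now let $c\in\mathcal Y$, and put $i=h(c)$ and $c^*=c+i\mathbf 1$. Then $h(c^*)=(k+1)i$, so $c^*\in\mathcal P_0$. Thus $\sigma(c^*)$ lies in $L(I_j)$ exactly when $c^*\in I_j^+\setminus I_j$.

If $c\notin Y$, then $c\notin J_i$ and $c-\mathbf 1\in J_i$. So $c^*\in I_i^+\setminus I_i$.

If $c\in Y$, then $c^*\in I_i$. When $i>1$ we also have $c\notin J_{i-1}$, so $c^*\notin I_{i-1}^+$. By (10), $c^*$ lies in none of the sets $I_j^+\setminus I_j$. ∎

**Proof of Theorem 2.** For each $Y\subseteq\mathcal Y$, Proposition 4.2 gives a $k$-neighborly $(2k-1)$-sphere $\Gamma_Y$ on $A\cup X$. By Proposition 4.2(1) and Lemma 5.1,
$$Y=\{c\in\mathcal Y:\ \sigma(c+h(c)\mathbf 1)\in\Gamma_Y\}. \tag{11}$$
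So these $2^{|\mathcal Y|}$ spheres are distinct. An isomorphism class contains at most $N!=2^{O(N\log N)}$ of them. Since $|\mathcal Y|=\Theta(N^k)$ and $k\ge2$, there are $2^{\Omega(N^k)}$ classes. ∎

**Proof of Theorem 3.** The ball $U=U_k(\widehat C,f_m)$ does not depend on $Y$. It lies in every $\Gamma_Y$ by Proposition 4.2(2), and it is thin by (C3). Therefore
$$B_Y=\Gamma_Y\setminus U^\circ$$
is a $k$-neighborly $(2k-1)$-ball on $A\cup X$. By (PL4) and (C3), its boundary is $\partial U=\partial D_k(\widehat C_{f_m})$.

No facet contained in $A$ has been removed, so (11) shows that the balls $B_Y$ are distinct. It remains only to identify the $N$-vertex path $\widehat C_{f_m}$ with $P$. ∎

## 6. Proof of Theorem 1

We use the following published result.

**Theorem 6.1** (Novik and Zheng [NZ2]). *Let $k\ge2$ and $n\ge2k$. There is a cs-$k$-neighborly cs $(2k-1)$-sphere $\Lambda$ on $V_n$ with the following properties.*

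*(a) If $\{q_1,\dots,q_{2k}\}$ is a facet with $|q_1|<\dots<|q_{2k}|$, then $|q_{2j}|-|q_{2j-1}|\le2$ for all $j$.*

*(b) If $0<q_1<\dots<q_{2k}\le n$ and $q_{2j}-q_{2j-1}=2$ for all $j$, then $\{q_1,\dots,q_{2k}\}$ is a facet.*

In the notation of [NZ2], this is the sphere $\Lambda_n^{2k-1}=\operatorname{lk}(\{1,2\},\Delta^{2k+1}_{n+2})$, with each vertex $\pm(i+2)$ relabeled $\pm i$. It is cs and cs-$k$-neighborly by Theorem 4.2 of that paper. Properties (a) and (b) are its Lemmas 3.4 and 3.5, applied to facets of $\Delta^{2k+1}_{n+2}$ containing $\{1,2\}$.

**Proof of Theorem 1.** Put $N=\lfloor n/2\rfloor$, so that $\lfloor N/(k+2)\rfloor=r$. Let $P$ be the path $1,3,5,\dots,2N-1$, and let $D=D_k(P)$.

By (b), $D\subseteq\Lambda$. By (a), each facet of $\Lambda$ is a union of $k$ pairs, each of which meets $V(P)$ in a subset of an edge of $P$. Hence every face of $\Lambda$ contained in $V(P)$ belongs to $D$. So $D$ and $-D$ are induced subcomplexes of $\Lambda$ on disjoint vertex sets.

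Let $B$ be one of the balls given by Theorem 3 for the path $P$. Since $D$ is induced and $\partial B=\partial D$, we have $B^\circ\cap\Lambda\subseteq D^\circ$. Thus (1) holds, and we may replace $D$ by $B$. This changes no face contained in $-V(P)$, so we may then replace $-D$ by $-B$. We obtain the $(2k-1)$-sphere
$$\Lambda_B=\bigl(\Lambda\setminus(D^\circ\cup(-D)^\circ)\bigr)\cup B\cup(-B).$$

This sphere is invariant under negation. Each new face has all its vertices of one sign, so no face contains an antipodal pair. Hence $\Lambda_B$ is cs.

Every removed face is a subset of $V(P)$ or of $-V(P)$. If it has at most $k$ vertices, it belongs to $B$ or $-B$, because $B$ is $k$-neighborly. Hence $\Lambda_B$ is cs-$k$-neighborly on $V_n$.

The subcomplex of $\Lambda_B$ induced on $V(P)$ is $B$, so different balls give different spheres. Theorem 3 therefore yields at least $2^{\binom{r+k-2}{k}}$ spheres. This proves the first assertion.

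Dividing by $(2n)!$ gives
$$\log_2 t_{2k-1}(n)\ \ge\ (1-o(1))\,\frac{n^k}{k!\,(2k+4)^k}.$$

For $d=2k$, take the $(2k-1)$-spheres just constructed on $V_{n-1}$ and suspend them with the vertices $\pm n$. The suspensions are distinct cs-$k$-neighborly cs $2k$-spheres on $V_n$. Dividing by $(2n)!$ gives the same lower bound for $\log_2t_{2k}(n)$.

The upper bound is the count in [Ka]. By Stanley's Upper Bound Theorem [St], a $d$-sphere on $2n$ vertices has $O(n^{\lceil d/2\rceil})$ facets. These are chosen from at most $(2n)^{d+1}$ sets. So there are at most $2^{O(n^{\lceil d/2\rceil}\log n)}$ such spheres. ∎

## References

[DP] B. Durhuus and M. Pavelka, *Counting triangulated 3-spheres, nuclei, and polyhedra*, arXiv:2611.16518 (2026).

[Ga] D. Gale, *Neighborly and cyclic polytopes*, Proc. Sympos. Pure Math. VII, Amer. Math. Soc., 1963, 225–232.

[GP] J. E. Goodman and R. Pollack, *Upper bounds for configurations and polytopes in $\mathbb R^d$*, Discrete Comput. Geom. 1 (1986), 219–227.

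[Gr] L. E. Grisales Gómez, *Shellability of relative squeezed balls and spheres*, arXiv:2607.20717 (2026).

[Hu] J. F. P. Hudson, *Piecewise Linear Topology*, W. A. Benjamin, 1969.

[Jo] W. Jockusch, *An infinite family of nearly neighborly centrally symmetric 3-spheres*, J. Combin. Theory Ser. A 72 (1995), 318–321.

[Ka] G. Kalai, *Many triangulated spheres*, Discrete Comput. Geom. 3 (1988), 1–14.

[NSW] E. Nevo, F. Santos and S. Wilson, *Many triangulated odd-dimensional spheres*, Math. Ann. 364 (2016), 737–762.

[NZ1] I. Novik and H. Zheng, *Highly neighborly centrally symmetric spheres*, Adv. Math. 370 (2020); arXiv:1907.06115.

[NZ2] I. Novik and H. Zheng, *New families of highly neighborly centrally symmetric spheres*, Trans. Amer. Math. Soc. 375 (2022), 4445–4475; arXiv:2005.01155. Statement numbers refer to the arXiv version.

[NZ3] I. Novik and H. Zheng, *Many neighborly spheres*, Math. Ann. 388 (2024), 969–984.

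[OT] S. Oppermann and H. Thomas, *Higher dimensional cluster combinatorics and representation theory*, arXiv:1001.5437.

[Pa] A. Padrol, *Many neighborly polytopes and oriented matroids*, Discrete Comput. Geom. 50 (2013), 865–902.

[RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[Sh] I. Shemer, *Neighborly polytopes*, Israel J. Math. 43 (1982), 291–314.

[St] R. P. Stanley, *The upper bound conjecture and Cohen–Macaulay rings*, Studies in Appl. Math. 54 (1975), 135–142.

[Wi] N. J. Williams, *Quiver combinatorics for higher-dimensional triangulations*, arXiv:2112.09189.
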